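# More on the Number of Ideals of a Boolean Algebra

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

[Shelah's problem on the powers of the number of ideals is stated, together with its answer.]

**§1 On critical cardinals and tame closed sets**

[We show that few closed sets have a small intersection of closed neighbourhoods. We use this to write each closed set as the union of a member of a small family and a closed set satisfying a chain condition.]

**§2 If the cellularity is small and the weight is large, then tame sets generate**

[Using compactness, we count the closed sets that satisfy a chain condition.]

**§3 On separated families of large subspaces**

[We prove in ZFC that if $X$ is compact and $o(X)\ge\beth_3(\theta)$, then $o(X)^\theta=o(X)$. In particular, $|B|\ge\beth_3(\theta)$ implies $\mathrm{id}(B)^\theta=\mathrm{id}(B)$.]

**§4 On the failure of the logarithmic version**

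[Consistently, there are arbitrarily large $\theta$ and $B$ with $|B|>2^\theta$ and $\mathrm{cf}(\mathrm{id}(B))=\theta$.]

## §0 Introduction

Write $\mathrm{id}(B)$ for the number of ideals of a Boolean algebra $B$, and $o(X)$ for the number of open subsets of a space $X$. Thus $\mathrm{id}(B)=o(\mathrm{Ult}(B))$. Let $\beth_0(\theta)=\theta$ and $\beth_{n+1}(\theta)=2^{\beth_n(\theta)}$, and put
$$\theta_n(B)=\min\{\theta:\beth_n(\theta)\ge|B|\}.$$

**0.1 Problem** (Shelah [Sh:652, Problem 0.F]).

1) Does $\mathrm{id}(B)^{<\theta_1(B)}=\mathrm{id}(B)$ hold for all sufficiently large $B$?

2) If not, does this hold with $\theta_n(B)$ in place of $\theta_1(B)$, for one fixed $n$?

3) What happens for compact spaces?

The study of the powers of $o(X)$ goes back to Hajnal and Juhász; see [HaJu] and [Ju, Ch. 4]. The closest earlier work is [Sh:233]. There Shelah proved that $\mathrm{id}(B)^{\aleph_0}=\mathrm{id}(B)$ for infinite $B$, and that $\mathrm{id}(B)^{<\chi}=\mathrm{id}(B)$ for strong limit $\chi\le\mathrm{id}(B)$, with analogues for compact spaces. As noted in [Sh:652], that work gives an $n$ depending on $B$. It is also noted there that a counterexample to a uniform bound would have to use the cardinal arithmetic of Gitik and Shelah [GiSh:344].

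We prove that a uniform bound exists, whatever the cardinal arithmetic.

**0.2 Theorem.** *Let $X$ be a compact Hausdorff space and $\theta$ an infinite cardinal. Each of the following implies $o(X)^\theta=o(X)$:*

*(a) $o(X)\ge\beth_3(\theta)$;*

*(b) $o(X)\ge\beth_2(\theta)$ and $\mathrm{cf}(o(X))>\theta$;*

*(c) $X$ has weight $>\beth_2(\theta)$ and the Singular Cardinal Hypothesis (SCH) holds.*

Together with §4, this answers all three parts of 0.1.

**0.3 Conclusion.**

1) *In ZFC, $\mathrm{id}(B)^{<\theta_3(B)}=\mathrm{id}(B)$ for every infinite Boolean algebra $B$.*

2) *Under SCH, the same holds with $\theta_2(B)$.*

3) *Relative to ZFC, it is consistent with SCH that $\mathrm{id}(B)^{<\theta_1(B)}>\mathrm{id}(B)$ for arbitrarily large $B$.*

4) *The same statements hold for compact spaces, with $o(X)$ and the weight of $X$ in place of $\mathrm{id}(B)$ and $|B|$.*

So the least constant for which ZFC + SCH proves 0.1(2) is exactly $2$. For ZFC alone it is $2$ or $3$, and we do not decide which; see 3.4.

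Here is the difficulty. Suppose $\kappa=o(X)<\kappa^\theta$, and let $\mu$ be least with $\mu^\theta>\kappa$. One would like to find $\mathrm{cf}(\mu)$ mutually separated subspaces whose numbers of open sets converge to $\mu$. Shelah's method for doing so needs $\mu$ to be closed under powers with exponent $(2^{\mathrm{cf}(\mu)})^+$. But the least $\alpha$ with $\alpha^\sigma>\kappa$ may drop several times as $\sigma$ grows. In §1 we show that each drop lets us strengthen a chain condition on the closed sets that remain to be counted. In §2 we show that, in a compact space, a drop at a small exponent leaves too few closed sets. The remaining case is treated in §3.

**0.4 Notation.** Compact spaces are Hausdorff.

1) We write $w(Y)$ for the weight of $Y$, $s(Y)$ for its spread, and $\mathrm{ro}(Y)$ for the number of its regular open sets. Let $s^+(Y)$ be the least cardinal that is not the size of a discrete subspace of $Y$.

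2) $Y$ is *$\delta$-c.c.* if it has no $\delta$ pairwise disjoint non-empty open sets.

3) A *piece* of a closed set $F$ is the closure of a relatively open subset of $F$. A piece of a piece is a piece, and pieces inherit the $\delta$-c.c.

4) A sequence of subspaces $\langle Z_i:i\in I\rangle$ is *separated* if each $Z_i$ lies in an open set missing all $Z_j$ with $j\ne i$.

Apart from textbook set theory, we use the following results.

**0.5 Fact.**

1) (Šapirovskiĭ; see [Ju].) *For infinite compact $X$ we have $w(X)\le2^{s(X)}$. Hence $o(X)\le\beth_2(s(X))$.*

2) (Hajnal [Ha].) *Let $\sigma<|Y|$ be infinite, and let $f(y)\subseteq Y$ have size $<\sigma$ for each $y\in Y$. Then there is $Z\subseteq Y$ of size $|Y|$ with $z\notin f(y)$ for all distinct $y,z\in Z$.*

3) (See [J, Ch. 5].) *Let $\beta,\sigma$ be infinite, with $\alpha^\sigma<\beta$ for all $\alpha<\beta$. Then $\beta^\sigma=\beta$ if $\sigma<\mathrm{cf}(\beta)$, and $\beta^\sigma=\beta^{\mathrm{cf}(\beta)}$ otherwise.*

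**0.6 Observation.** *Let $Y$ and $Y_i$ $(i\in I)$ be subspaces of a compact space.*

1) *$o(Y_j)\le o(\bigcup_iY_i)\le\prod_io(Y_i)$ for each $j\in I$. The second inequality is an equality if the sequence is separated.*

2) *$\mathrm{ro}(\mathrm{cl}\bigcup_iY_i)\le\prod_i\mathrm{ro}(Y_i)$.*

3) *$w(Y)\le\mathrm{ro}(Y)\le o(Y)\le2^{w(Y)}$.*

*Proof.* Parts (1) and (3) are immediate. For (2), let $C=\mathrm{cl}\bigcup_iY_i$. Every regular closed subset of $C$ has the form
$$\mathrm{cl}(U\cap C)=\mathrm{cl}\bigcup_i\mathrm{cl}_{Y_i}(U\cap Y_i)$$
with $U$ open. So it is determined by one regular closed subset of each $Y_i$. $\square$

## §1 On critical cardinals and tame closed sets

In §§1–3, $X$ is an infinite compact space, $\kappa=o(X)$ and $s^+=s^+(X)$. Note that $2^\sigma\le\kappa$ for $\sigma<s^+$. We count the tame sets in 1.3, produce them in 1.4, and use them to decompose closed sets in 1.5 and 1.6.

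**1.1 Definition.**

1) A singular cardinal $\beta$ of cofinality $\gamma$ is *critical* if $\beta\le\kappa<\beta^\gamma$ and $\alpha^\gamma<\beta$ for all $\alpha<\beta$.

2) A *ladder* for such a $\beta$ is a strictly increasing sequence $\langle\rho_i:i<\gamma\rangle$ of infinite cardinals with limit $\beta$ and $\rho_i^\gamma=\rho_i$.

3) A closed set $P\subseteq X$ is *$(\gamma,\rho)$-tame* if there are open sets $O_j\supseteq P$, for $j<\gamma$, such that
$$o\Big(\bigcap_{j<\gamma}\mathrm{cl}\,O_j\Big)\le\rho.$$
Let $\mathcal T(\gamma,\rho)$ be the family of these sets. It is closed under taking closed subsets.

4) $\mathcal W(\lambda)$ is the family of closed $F\subseteq X$ with $\mathrm{ro}(F)\le\lambda$.

Cardinals as in 1.1(1) already occur in the work of Hajnal and Juhász.

**1.2 Observation.**

1) *Let $\delta>\aleph_0$. Assume that $2^\sigma\le\kappa$ for all $\sigma<\delta$, and that $\kappa^\sigma>\kappa$ for some $\sigma<\delta$. Let $\beta$ be least such that $\beta^\sigma>\kappa$ for some $\sigma<\delta$. Then $\beta$ is critical, $\mathrm{cf}(\beta)<\delta\le\beta$, and $\alpha^\sigma<\beta$ for all $\alpha<\beta$ and $\sigma<\delta$.*

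2) *If $\langle\rho_i:i<\gamma\rangle$ is a ladder for a critical $\beta$ and $\langle Z_i:i<\gamma\rangle$ is separated in $X$, then $o(Z_i)\le\rho_i$ for some $i$.*

*Proof.* 1) Clearly $2<\beta\le\kappa$. Fix an infinite $\tau<\delta$ with $\beta^\tau>\kappa$. If $\alpha<\beta\le\alpha^\sigma$ with $\sigma<\delta$, then $\alpha^{\sigma\cdot\tau}>\kappa$, contrary to the minimality of $\beta$. In particular $2^\sigma<\beta$ for $\sigma<\delta$, so $\delta\le\beta$. By 0.5(3), $\mathrm{cf}(\beta)\le\tau$ and $\beta^{\mathrm{cf}(\beta)}=\beta^\tau>\kappa$.

2) Otherwise 0.6(1) gives $\kappa\ge\prod_i\rho_i=\beta^\gamma$. $\square$

**1.3 Claim.** *Let $\gamma$ and $\rho=\rho^\gamma$ be infinite.*

1) *$|\mathcal T(\gamma,\rho)|^\gamma\le\kappa\cdot\rho$.*

2) *$|\mathcal W(\rho)|^\gamma\le\kappa\cdot2^\rho$.*

*Proof.* We first note the following.

$(*)$ Let $\mathcal A$ be a family of closed sets. Suppose that every set $\mathrm{cl}\bigcup_{\xi<\gamma}P_\xi$, with all $P_\xi\in\mathcal A$, includes at most $\nu$ members of $\mathcal A$. Then $|\mathcal A|^\gamma\le\kappa\cdot\nu^\gamma$.

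[Why? The map $\langle P_\xi:\xi<\gamma\rangle\mapsto\mathrm{cl}\bigcup_\xi P_\xi$ has at most $\kappa$ values, and takes each at most $\nu^\gamma$ times.]

1) Let $C=\mathrm{cl}\bigcup_{\xi<\gamma}P_\xi$ with $P_\xi\in\mathcal T(\gamma,\rho)$. Since $o(P_\xi)\le\rho$, we have $\mathrm{ro}(C)\le\rho^\gamma=\rho$ by 0.6.

Suppose $P\subseteq C$ is $(\gamma,\rho)$-tame, with witnesses $O_j$. Then
$$P\subseteq N:=\bigcap_{j<\gamma}\mathrm{cl}(O_j\cap C),\qquad o(N)\le\rho.$$
The set $N$ is an intersection of $\gamma$ regular closed subsets of $C$. So there are at most $\rho^\gamma=\rho$ possibilities for $N$, and for each of them at most $\rho$ possibilities for $P$. Apply $(*)$ with $\nu=\rho$.

2) If $C$ is the closure of a union of $\gamma$ members of $\mathcal W(\rho)$, then $\mathrm{ro}(C)\le\rho$, so $o(C)\le2^\rho$. Apply $(*)$ with $\nu=2^\rho$. $\square$

**1.4 Claim.** *Let $\langle\rho_i:i<\gamma\rangle$ be a ladder for a critical $\beta$, and put $\mathcal T_i=\mathcal T(\gamma,\rho_i)$.*

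1) *$|\mathcal T_i|<\beta$ for every $i<\gamma$.*

2) *For $i<\gamma$, let $P_i$ be closed and let $U_i,V_i$ be open. Assume that $P_i\subseteq U_i$, that $\mathrm{cl}\,U_i\subseteq V_i$, and that $P_i\cap\mathrm{cl}\,V_j=\emptyset$ for $j\ne i$. Then $P_i\in\mathcal T_i$ for some $i$.*

*Proof.* 1) By 1.3(1), $|\mathcal T_i|^\gamma\le\kappa<\beta^\gamma$.

2) The sets $Z_i=V_i\setminus\bigcup_{j\ne i}V_j$ form a separated sequence. By 1.2(2), $o(Z_i)\le\rho_i$ for some $i$. The open sets $U_i$ and $X\setminus\mathrm{cl}\,V_j$ (for $j\ne i$) contain $P_i$, and the intersection of their closures is contained in $Z_i$. $\square$

**1.5 Claim.** *Let $\beta$ be critical and $\gamma=\mathrm{cf}(\beta)$. Let $\delta\le\beta$ be infinite, with $\alpha^\sigma<\beta$ for all $\alpha<\beta$ and $\sigma<\delta$. Then there is a family $\mathcal H$ of at most $\beta$ closed sets such that every $\delta$-c.c. closed set $F$ has the form $H\cup F'$, where $H\in\mathcal H$ and $F'$ is a $\gamma$-c.c. piece of $F$.*

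*Proof.* Fix a ladder for $\beta$, and let $\mathcal T_i$ be as in 1.4. Put
$$\mathcal H=\Big\{\mathrm{cl}\bigcup\mathcal A:\ \mathcal A\subseteq\mathcal T_i\text{ for some }i<\gamma,\ |\mathcal A|<\delta\Big\}.$$
By 1.4(1), $|\mathcal H|\le\beta$.

Given $F$, let $H_i$ be the closure of the union of all relatively open $G\subseteq F$ with $\mathrm{cl}\,G\in\mathcal T_i$. A maximal disjoint family of non-empty such sets has size $<\delta$, and its union is dense in $H_i$. Hence $H_i\in\mathcal H$.

The sets $G_i=F\setminus H_i$ are regular open in $F$ and decrease with $i$. It suffices to show that some $G_i$ is $\gamma$-c.c., since $F=H_i\cup\mathrm{cl}\,G_i$. Suppose that none is. Then:

$(*)$ There are pairwise disjoint non-empty relatively open sets $W_i\subseteq G_i$, for $i<\gamma$.

[Why? If $\langle G_i:i<\gamma\rangle$ is eventually constant, take $\gamma$ disjoint non-empty open subsets of its final value. Otherwise, as $\gamma$ is regular, it has a strictly decreasing subsequence $\langle G_{j(i)}:i<\gamma\rangle$. Put $W_i=G_{j(i)}\setminus\mathrm{cl}\,G_{j(i+1)}$. This set is non-empty because $G_{j(i+1)}$ is regular open in $F$. It lies in $G_i$ because $j(i)\ge i$.]

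By the regularity of $X$, choose open sets $U_i',U_i,V_i$ with
$$F\cap U'_i\ne\emptyset,\qquad \mathrm{cl}\,U_i'\subseteq U_i,\qquad \mathrm{cl}\,U_i\subseteq V_i,\qquad F\cap\mathrm{cl}\,V_i\subseteq W_i.$$
Claim 1.4(2) applies to $P_i=\mathrm{cl}(F\cap U_i')$, so $P_i\in\mathcal T_i$ for some $i$. Then $F\cap U_i'\subseteq H_i$. But $F\cap U_i'$ is a non-empty subset of $G_i$, a contradiction. $\square$

**1.6 Conclusion.** *Let $\mu$ be critical, with $\theta=\mathrm{cf}(\mu)<s^+$. Then there are a cardinal $\delta$ and a family $\mathcal K$ of fewer than $\mu$ closed sets such that:*

*(a) $\theta<\delta\le s^+$;*

*(b) either $\delta=s^+$, or $\delta=\mathrm{cf}(\beta)$ for some critical $\beta<\mu$;*

*(c) every closed set $F$ has the form $K\cup F'$, where $K\in\mathcal K$ and $F'$ is a $\delta$-c.c. piece of $F$;*

*(d) $\alpha^\sigma<\mu$ for all $\alpha<\mu$ and $\sigma<\delta$.*

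*Proof.* Clauses (a)–(c) hold for $\delta=s^+$ and $\mathcal K=\{\emptyset\}$. Take the least $\delta$ for which they hold with some $\mathcal K$ of size $<\mu$.

Suppose (d) fails, say $\alpha^\sigma\ge\mu$ with $\alpha<\mu$ and $\sigma<\delta$. Then $\alpha^{\sigma\cdot\theta}\ge\mu^\theta>\kappa$. So 1.2(1) gives a critical $\beta\le\alpha<\mu$, with $\gamma=\mathrm{cf}(\beta)<\delta$, such that 1.5 applies to $\beta$ and $\delta$. Since $\beta^\theta<\mu\le\kappa<\beta^\gamma$, we have $\gamma>\theta$.

Let $\mathcal H$ be given by 1.5. Then $\gamma$ and $\{K\cup H:K\in\mathcal K,\ H\in\mathcal H\}$ satisfy (a)–(c). This contradicts the minimality of $\delta$. $\square$

## §2 If the cellularity is small and the weight is large, then tame sets generate

A $\gamma$-c.c. closed set has too few disjoint open subsets for the argument of 1.5. If its weight is large, we use an independent family instead. The extraction of an independent family from a chain condition, in Stage A below, is in the spirit of Shelah [Sh:92]. The additional point, in Stage C, is that $\gamma$ of the resulting tame sets have a somewhere dense union.

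**2.1 Claim.** *Let $\beta$ be critical, $\gamma=\mathrm{cf}(\beta)$, and let $\lambda=\lambda^{<\gamma}$ be infinite. Then there is a family $\mathcal D$ of at most $\beta$ closed sets such that every $\gamma$-c.c. closed set is the closure of a union of fewer than $\gamma$ members of $\mathcal D\cup\mathcal W(\lambda)$.*

*Proof.* Note that $\gamma\le\lambda$. Fix a ladder for $\beta$, let $\mathcal T_i$ be as in 1.4, and put
$$\mathcal D=\Big\{\mathrm{cl}\bigcup\mathcal A:\ \mathcal A\subseteq\mathcal T_i\text{ for some }i<\gamma,\ |\mathcal A|\le\gamma\Big\}.$$
By 1.4(1), $|\mathcal D|\le\beta$. We shall prove:

$\otimes$ Every $\gamma$-c.c. closed set $F\notin\mathcal W(\lambda)$ has a non-empty piece in $\mathcal D$.

This suffices. Indeed, let $F$ be any $\gamma$-c.c. closed set, and apply $\otimes$ to its pieces. We see that each non-empty relatively open subset of $F$ contains another one whose closure lies in $\mathcal D\cup\mathcal W(\lambda)$. A maximal disjoint family of such sets has size $<\gamma$, and its union is dense in $F$.

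So let $F$ be as in $\otimes$. Since $\lambda<\mathrm{ro}(F)\le w(F)^{<\gamma}$, we have $w(F)>\lambda$. Let $R$ be the complete Boolean algebra of regular open subsets of $F$.

**Stage A.** We choose an increasing continuous chain $\langle A_\xi:\xi<\lambda^+\rangle$ of subalgebras of $R$ of size at most $\lambda$, and elements $u_\xi,v_\xi\in A_{\xi+1}$, such that:

(i) $A_{\xi+1}$ contains the join of every subset of $A_\xi$ of size $<\gamma$;

(ii) $\mathrm{cl}\,u_\xi\cap\mathrm{cl}\,v_\xi=\emptyset$;

(iii) no $a\in A_\xi$ satisfies both $u_\xi\le a$ and $a\wedge v_\xi=0$.

[Why is this possible? As $A_\xi$ is not a base of $F$, there are a relatively open $U$ and a point $x\in U$ such that no $a\in A_\xi$ satisfies $x\in a\subseteq U$. Take $u_\xi,u'\in R$ with $x\in u_\xi$ and $\mathrm{cl}\,u_\xi\subseteq u'\subseteq U$. Let $v_\xi$ be the complement of $u'$ in $R$.]

If $\mathrm{cf}(\xi)=\gamma$, then $A_\xi$ is closed under all joins and meets of $R$, by (i) and the $\gamma$-c.c. For such $\xi$ and for $b\in R$, let $\pi_\xi(b)$ be the least member of $A_\xi$ above $b$. By (iii),
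$$0\ne\pi_\xi(u_\xi)\wedge\pi_\xi(v_\xi)\in A_\xi.$$
By Fodor's lemma, this element has a constant value $a$ on a stationary set $S\subseteq\{\xi<\lambda^+:\mathrm{cf}(\xi)=\gamma\}$.

For $\xi\in S$, every non-zero $b\le a$ in $A_\xi$ meets both $u_\xi$ and $v_\xi$. Applying this repeatedly, we get:

$(*)$ Let $\xi_0<\dots<\xi_k$ be in $S$, let $w_l\in\{u_{\xi_l},v_{\xi_l}\}$ for $l\le k$, and let $b\in A_{\xi_0}$ satisfy $0\ne b\le a$. Then $b\wedge w_0\wedge\dots\wedge w_k\ne0$.

**Stage B.** Divide $S$ into $\lambda^+$ consecutive blocks of order type $\gamma$. For $\xi$ in a block $e$, put
$$P_\xi=\mathrm{cl}\,u_\xi\cap\bigcap_{\eta\in e\setminus\{\xi\}}\mathrm{cl}\,v_\eta.$$
By (ii) and the normality of $X$, there are open $U_\xi,V_\xi\subseteq X$ with
$$\mathrm{cl}\,u_\xi\subseteq U_\xi,\qquad\mathrm{cl}\,U_\xi\subseteq V_\xi,\qquad\mathrm{cl}\,V_\xi\cap\mathrm{cl}\,v_\xi=\emptyset.$$
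So 1.4(2) applies to each block $e$. It gives $\xi(e)\in e$ and $i(e)<\gamma$ with $P_{\xi(e)}\in\mathcal T_{i(e)}$.

As $\lambda^+>\gamma$, there is an increasing sequence of blocks $\langle e_\alpha:\alpha<\gamma\rangle$ on which $i(e_\alpha)$ has a constant value $i$. Let $Q_\alpha=P_{\xi(e_\alpha)}$ and $\zeta=\sup\bigcup_\alpha e_\alpha$. Then $\zeta<\lambda^+$ and $\mathrm{cf}(\zeta)=\gamma$.

**Stage C.** We show that every non-empty open subset of $a$ meets some $Q_\alpha$. Such a subset includes $\mathrm{cl}\,b$ for some $b\in R$ with $0\ne b\le a$.

Since $a\in A_\zeta$, we have $0\ne\pi_\zeta(b)\le a$. By continuity of the chain, $\pi_\zeta(b)\in A_{\min(e_\alpha)}$ for some $\alpha<\gamma$. Let $c$ be the meet of $u_{\xi(e_\alpha)}$ and finitely many $v_\eta$ with $\eta\in e_\alpha\setminus\{\xi(e_\alpha)\}$. By $(*)$, $c$ meets $\pi_\zeta(b)$. Since $c\in A_\zeta$, the definition of $\pi_\zeta(b)$ shows that $c$ meets $b$.

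Finite meets in $R$ are intersections. So, by compactness, $\mathrm{cl}\,b\cap Q_\alpha\ne\emptyset$.

It follows that
$$\mathrm{cl}\,a=\mathrm{cl}\bigcup_{\alpha<\gamma}(Q_\alpha\cap\mathrm{cl}\,a).$$
Each $Q_\alpha\cap\mathrm{cl}\,a$ belongs to $\mathcal T_i$. Hence $\mathrm{cl}\,a\in\mathcal D$, which proves $\otimes$. $\square$

**2.2 Conclusion.** *Let $\mu,\theta,\delta,\mathcal K$ be as in 1.6.*

1) *If $\delta<s^+$, then $\kappa<2^{2^{<\delta}}$.*

2) *If $\kappa\ge\beth_2(\theta)$, then $\kappa=\mu$.*

*Proof.* 1) By 1.6(b), $\delta=\mathrm{cf}(\beta)$ for a critical $\beta<\mu$. Put $\lambda=2^{<\delta}$. As $\delta$ is regular, $\lambda^{<\delta}=\lambda$, and in particular $\lambda^\theta=\lambda$.

Suppose $2^\lambda\le\kappa$. By 1.3(2), $|\mathcal W(\lambda)|^\theta\le\kappa<\mu^\theta$, so $|\mathcal W(\lambda)|<\mu$. Put $\alpha=\beta+|\mathcal W(\lambda)|<\mu$. By 1.6(c) and 2.1,
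$$\kappa\le|\mathcal K|\cdot\alpha^{<\delta}.$$
By 1.6(d), $\langle\alpha^{|\xi|}:\xi<\delta\rangle$ is a non-decreasing sequence of cardinals below $\mu$. It is bounded below $\mu$, because $\mathrm{cf}(\delta)\ne\mathrm{cf}(\mu)$. Hence $\kappa<\mu$, a contradiction.

2) By 1.3(2), $|\mathcal W(2^\theta)|^\theta\le\kappa$, so $|\mathcal W(2^\theta)|<\mu$. Apply 2.1 with $\beta=\mu$ and $\lambda=2^\theta$. It shows that the number of $\theta$-c.c. closed sets is at most $\mu^{<\theta}=\mu$.

By 1.6(d) we have $\delta\le\mu$, and 1.5 applies with $\beta=\mu$. So there are at most $\mu$ closed sets that are $\delta$-c.c. Now 1.6(c) gives $\kappa\le\mu$. $\square$

## §3 On separated families of large subspaces

The argument of 3.1 is Shelah's [Sh:233, Lemma 5.1]; see also the exposition in [RoSh:651]. We give a version with continuous functions in place of clopen sets. Its consequence 3.2 is Shelah's theorem on attaining the spread. In 3.3 we combine both with §1.

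**3.1 Claim.** *Let $Y$ be a Tychonoff space, $\theta$ an infinite cardinal, and $\varepsilon=(2^\theta)^+$. For $j<\theta$, let $I_j$ be a proper ideal on $Y$ closed under unions of $\varepsilon$ sets. For $E\subseteq Y$, put*
$$E^{[j]}=\{x\in E:\ U\cap E\notin I_j\text{ for every open }U\ni x\}.$$
*Assume that $w(E^{[j]})>2^\theta$ whenever $j<\theta$ and $E\notin\bigcup_{k<\theta}I_k$. Then there is a separated sequence $\langle Z_j:j<\theta\rangle$ with $Z_j\notin I_j$ for all $j$.*

*Proof.* Since $\varepsilon^\theta=\varepsilon$, a large $H(\chi)$ has an elementary submodel $M$ of size $\varepsilon$ that includes $\varepsilon+1$, is closed under $\theta$-sequences, and contains the space $Y$ and $\langle I_j:j<\theta\rangle$.

Call a point *$j$-generic* if it lies in no member of $I_j\cap M$. Every set outside $I_j$ contains a $j$-generic point. A set in $M$ containing a $j$-generic point is outside $I_j$. Fix a $k$-generic point $x_k$ for each $k<\theta$.

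By induction on $j<\theta$, we choose a continuous function $f_j:Y\to\mathbb R$ in $M$ and a $j$-generic point $z_j$ such that:

(i) $f_j(z_j)>1$;

(ii) $f_j(x_k)=0$ for all $k<\theta$;

(iii) $f_j(z_i)=f_i(z_j)=0$ for $i<j$.

At stage $j$, let $E=\bigcap_{i<j}f_i^{-1}\{0\}$, with $E=Y$ if $j=0$. This set belongs to $M$ and contains every $x_k$, so it is in no $I_k$. Thus $w(E^{[j]})>2^\theta$. Hence there is a sequence of $\varepsilon$ continuous real functions on $Y$ with distinct restrictions to $E^{[j]}$. Take such a sequence in $M$; then all its terms are in $M$.

Two of its terms, say $g$ and $h$, agree on $\{x_k:k<\theta\}\cup\{z_i:i<j\}$, since there are at most $2^\theta$ real functions on this set. Let $f_j$ be a rational multiple of $g-h$ that exceeds $1$ at some point of $E^{[j]}$. Then $\{y\in E:f_j(y)>1\}\notin I_j$, and we choose a $j$-generic $z_j$ in this set.

Finally, let
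$$Z_j=\{y\in Y:f_j(y)>1\text{ and }f_i(y)=0\text{ for all }i\ne j\}.$$
This set belongs to $M$ and contains $z_j$, so $Z_j\notin I_j$. The open sets $\{y:f_j(y)>1\}$ show that the sequence is separated. $\square$

**3.2 Conclusion** (Shelah). *If $\theta$ is infinite and $s^+>2^\theta$, then $\mathrm{cf}(s^+)\ne\theta$.*

*Proof.* Otherwise $\lambda=s^+$ is singular. Choose cardinals $\lambda_j\ge(2^\theta)^+$, for $j<\theta$, increasing to $\lambda$, and discrete sets $D_j\subseteq X$ of size $\lambda_j$. Put $Y=\bigcup_jD_j$ and $I_j=[Y]^{\le\lambda_j}$.

Let $E\subseteq Y$ have size $\lambda$. Each point of $E\setminus E^{[j]}$ has a relative neighbourhood of size at most $\lambda_j$. As there is no discrete set of size $\lambda$, 0.5(2) gives $|E\setminus E^{[j]}|<\lambda$. So $E^{[j]}$ has size $\lambda$, and therefore meets some $D_k$ in more than $2^\theta$ points. Hence $w(E^{[j]})>2^\theta$.

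Now 3.1 gives separated sets $Z_j\subseteq Y$ with $|Z_j|>\lambda_j$. Choose $k(j)$ with $|Z_j\cap D_{k(j)}|>\lambda_j$. Then $\bigcup_j(Z_j\cap D_{k(j)})$ is discrete and has size $\lambda$, a contradiction. $\square$

**3.3 Claim.** *Let $\mu,\theta,\delta,\mathcal K$ be as in 1.6. Then $\delta\le(2^\theta)^+$.*

*Proof.* Put $\varepsilon=(2^\theta)^+$ and suppose $\delta>\varepsilon$.

**Stage A.** *We have $\alpha^{<\delta}<\mu$ for all $\alpha<\mu$.*

By 1.6(d), it suffices to see that $\mathrm{cf}(\delta)\ne\theta$. If $\delta=s^+$, this is 3.2. Otherwise $\delta$ is regular and greater than $\theta$.

**Stage B.** *Let $\rho<\mu$. If $Y\subseteq X$ has a cover $\mathcal U$ by relatively open sets $U$ with $o(U)\le\rho$, then $o(Y)<\mu$.*

We first shrink the cover by Šapirovskiĭ's familiar argument. For as long as possible, choose $y_\xi\in U_\xi\in\mathcal U$ with
$$y_\xi\notin\mathrm{cl}\{y_\eta:\eta<\xi\}\cup\bigcup_{\eta<\xi}U_\eta.$$
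The set $D$ of chosen points is discrete, and $Y\subseteq\mathrm{cl}\,D\cup\bigcup_\xi U_\xi$. We have $w(\mathrm{cl}\,D)\le2^{|D|}$. Also $2^{|D|}<\mu$, because $(2^{|D|})^\theta\le\kappa<\mu^\theta$. So, passing to a subcover, we may assume $|\mathcal U|<\mu$.

Let $\mathcal S$ consist of all intersections of a relatively open and a relatively closed subset of a member of $\mathcal U$. Then $|\mathcal S|<\mu$.

Let $E$ be closed in $Y$. By 1.6(c), $\mathrm{cl}\,E=K\cup\mathrm{cl}\,G$, where $K\in\mathcal K$, $G$ is relatively open in $\mathrm{cl}\,E$, and $\mathrm{cl}\,G$ is $\delta$-c.c. The set $E\cap G$ is dense in $\mathrm{cl}\,G$, so it too is $\delta$-c.c.

Take a maximal disjoint family of non-empty relatively open subsets of $E\cap G$, each contained in a member of $\mathcal U$. It consists of fewer than $\delta$ members of $\mathcal S$, and its union is dense in $\mathrm{cl}\,G$. This family and $K$ determine $E=Y\cap\mathrm{cl}\,E$. By Stage A,
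$$o(Y)\le|\mathcal K|\cdot(|\mathcal S|+\aleph_0)^{<\delta}<\mu.$$

**Stage C.** By 1.6(d), there is a ladder $\langle\rho_j:j<\theta\rangle$ for $\mu$ with $\rho_j^\varepsilon=\rho_j$. Put
$$I_j=\{Y\subseteq X:o(Y)\le\rho_j\}.$$
By 0.6(1), these are proper ideals closed under unions of $\varepsilon$ sets.

Suppose $E$ belongs to no $I_k$, so that $o(E)\ge\mu$. By Stage B, $o(E\setminus E^{[j]})<\mu$. Therefore
$$o(E^{[j]})\ge\mu>2^\varepsilon\ge\beth_2(\theta),$$
and so $w(E^{[j]})>2^\theta$. Thus 3.1 gives a separated sequence with $o(Z_j)>\rho_j$ for all $j<\theta$. This contradicts 1.2(2). $\square$

**Proof of Theorem 0.2.** Write $\theta_*$ for the cardinal in the theorem, and suppose $\kappa^{\theta_*}>\kappa$. In all three cases $\kappa\ge\beth_2(\theta_*)$.

Let $\mu$ be least with $\mu^{\theta_*}>\kappa$. By 1.2(1), applied to $\theta_*^+$, the cardinal $\mu$ is critical and $\theta:=\mathrm{cf}(\mu)\le\theta_*$.

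For $n\ge1$ we have $\beth_n(\theta_*)^{\theta_*}=\beth_n(\theta_*)$, so $\kappa\ne\beth_n(\theta_*)$. In particular $\kappa>\beth_2(\theta)$, and 0.5(1) gives $\theta<s^+$. Let $\delta$ be given by 1.6.

*Case (b).* By 2.2(2), $\kappa=\mu$. So $\mathrm{cf}(\kappa)\le\theta_*$, a contradiction.

In the other two cases $s(X)>2^\theta$, by 0.5(1): in case (a) because $\kappa>\beth_3(\theta)$, and in case (c) because $w(X)>\beth_2(\theta)$. So, by 3.3,
$$\delta\le(2^\theta)^+<s^+.$$

*Case (a).* By 2.2(1), $\kappa<2^{2^{<\delta}}\le\beth_3(\theta)$, a contradiction.

*Case (c).* By 1.6(b), there is a critical $\beta<\mu$. Then $2^{\mathrm{cf}(\beta)}<\beta$ and $\beta^+\le\mu\le\kappa<\beta^{\mathrm{cf}(\beta)}$. This contradicts SCH. $\square$

Since $|B|=w(\mathrm{Ult}(B))\le\mathrm{id}(B)$, parts (1) and (2) of 0.3 follow, as do their versions for compact spaces.

**3.4 Question.** Does ZFC prove that $|B|>\beth_2(\theta)$ implies $\mathrm{id}(B)^\theta=\mathrm{id}(B)$? By the proof above, a counterexample must satisfy $\mathrm{cf}(\mathrm{id}(B))\le\theta$ and $\mathrm{id}(B)<\beth_3(\theta)$. Moreover, SCH must fail below $\mathrm{id}(B)$.

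## §4 On the failure of the logarithmic version

We arrange that $\mathrm{id}(B)=2^{<\lambda}$ for a singular $\lambda$ below which the continuum function does not stabilize. Algebras whose spread is singular and not attained are known from [JuSh:231], [Sh:641, §4] and [RoSh:651]. The algebra $B_0$ below is of this kind. We construct it directly because we need to count all its ideals.

**4.1 Claim.** *Assume:*

*(a) $\chi=\chi^{<\chi}$ is infinite, $\theta=\chi^+$, and $\theta=\mathrm{cf}(\lambda)<\lambda\le2^\chi$;*

*(b) $\langle2^\sigma:\sigma<\lambda\rangle$ is not eventually constant;*

*(c) there are $y_i\in{}^\chi2$, for $i<\theta$, such that for every dense subset $T$ of the tree ${}^{<\chi}2$, all but boundedly many $y_i$ have an initial segment in $T$;*

*(d) there is a linear order $L$ of size $>2^\theta$ with a subset $D$ of size $<\lambda$ meeting every interval $(x,y]$ with $x<y$.*

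*Then there is a Boolean algebra $B$ with $|B|>2^\theta$ and $\mathrm{id}(B)=2^{<\lambda}$. In particular, $\mathrm{cf}(\mathrm{id}(B))=\theta$.*

*Proof.* **Stage A.** Give ${}^\chi2$ the topology generated by the cones $[t]=\{y:t\subseteq y\}$, for $t\in{}^{<\chi}2$. We work in its regular open algebra. Let $A$ be the subalgebra generated by all joins of fewer than $\chi$ cones. Then $|A|=\chi$.

By (a), there are sets $a_\alpha\subseteq\chi$ of size $\chi$, for $\alpha<\lambda$, with pairwise intersections of size $<\chi$. Let $\langle\lambda_i:i<\theta\rangle$ be infinite cardinals increasing to $\lambda$. For $i<\theta$, $\xi<\chi$ and $\alpha<\lambda_i$, put
$$r_{i,\xi}=\big[(y_i{\restriction}\xi)^\frown\langle1-y_i(\xi)\rangle\big],\qquad b_{i,\alpha}=\bigvee_{\xi\in a_\alpha}r_{i,\xi}.$$
For every $\xi<\chi$ we have
$$b_{i,\alpha}-[y_i{\restriction}\xi]=\bigvee_{\eta\in a_\alpha\cap\xi}r_{i,\eta}\in A.\tag{$*$}$$

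Let $C_j$ be generated by $A$ and the $b_{i,\alpha}$ with $i<j$ and $\alpha<\lambda_i$. Then $|C_j|<\lambda$ for $j<\theta$. Put $B_0=\bigcup_{j<\theta}C_j$.

For fixed $i$, no $b_{i,\alpha}$ lies below a finite join of other elements $b_{i,\alpha'}$, because the $a_\alpha$ are almost disjoint. So distinct subsets of $\{b_{i,\alpha}:\alpha<\lambda_i\}$ generate distinct ideals. Hence $\mathrm{id}(B_0)\ge2^{<\lambda}$.

**Stage B.** Let $I$ be an ideal of $B_0$. The set
$$T=\{t:[t]\in I,\text{ or }[t]\text{ is disjoint from every member of }I\}$$
is dense, since every non-zero element of $B_0$ includes a cone. By (c), there is $j<\theta$ such that each $y_i$ with $i\ge j$ has an initial segment $t_i\in T$. We show that $I\cap C_j$ generates $I$.

Let $b\in I$. It is a Boolean combination of members of $C_j$ and of generators $b_{i,\alpha}$ with $i$ in a finite set $u\subseteq\theta\setminus j$. Put $c=\bigvee_{i\in u}[t_i]$. By $(*)$, $b-c\in I\cap C_j$. By the choice of the $t_i$,
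$$b\wedge c\le\bigvee\{[t_i]:i\in u,\ [t_i]\in I\}\in I\cap C_j.$$
So $I\cap C_j$ generates $I$. Therefore $\mathrm{id}(B_0)\le\sum_{j<\theta}2^{|C_j|}\le2^{<\lambda}$.

**Stage C.** Let $B_1$ be the interval algebra of $L$; we may assume that $L$ has a least element. Then $|B_1|>2^\theta$.

At most two initial segments of $L$ have a given trace on $D$. So $L\cup\{\infty\}$ has at most $2^{|D|}$ convex subsets. An ideal $I$ of $B_1$ is determined by the equivalence relation on $L\cup\{\infty\}$ that identifies $x\le y$ when $[x,y)\in I$. Its classes are convex, and every class with more than one point meets $D\cup\{\infty\}$. Hence
$$\mathrm{id}(B_1)\le(2^{|D|})^{|D|}\le2^{<\lambda}.$$

The algebra $B=B_0\times B_1$ is as required. By (b), $\mathrm{cf}(2^{<\lambda})=\mathrm{cf}(\lambda)=\theta$. $\square$

**4.2 Conclusion.** *If ZFC is consistent, then so is ZFC + SCH + "for arbitrarily large $\theta$ there is a Boolean algebra $B$ with $|B|>2^\theta$ and $\mathrm{id}(B)^\theta>\mathrm{id}(B)$".*

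*Proof.* First suppose that $\chi=\chi^{<\chi}$ and that GCH holds from $\chi$ on. Put $\theta=\chi^+$ and $\lambda=\chi^{+\theta}$. Force with the Easton product that adds $\lambda^+$ Cohen subsets of $\chi$ and, for each $i<\theta$, adds $\lambda^{+(i+1)}$ Cohen subsets of $\chi^{+(i+1)}$.

By Easton's theorem [J, Ch. 15], cofinalities are preserved, $\chi^{<\chi}=\chi$ still holds, and
$$2^\chi=\lambda^+,\qquad 2^{\chi^{+(i+1)}}=\lambda^{+(i+1)}\quad(i<\theta).$$
This gives 4.1(a) and 4.1(b), and also $2^\theta=\lambda^+$.

For 4.1(c), let the $y_i$ be the first $\theta$ Cohen subsets of $\chi$. View the forcing at $\chi$ as performed after the other factors, whose product is $\chi^+$-closed. By the $\chi^+$-c.c., any $T\subseteq{}^{<\chi}2$ belongs to an intermediate model that uses at most $\chi$ of the Cohen subsets of $\chi$. Every other $y_i$ is generic over that model. So, if $T$ is dense, each of them has an initial segment in $T$.

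For 4.1(d), let $D$ be the set of eventually zero members of ${}^{\theta^+}2$ in the ground model, so $|D|=\theta^+<\lambda$. Let $L$ consist of $D$ and the $\lambda^{++}$ Cohen subsets of $\theta^+$, ordered lexicographically. Proper initial segments of members of $L$ lie in the ground model. If $x<y$ first differ at $\xi$, then $y{\restriction}(\xi+1)$ followed by zeros belongs to $D\cap(x,y]$.

Thus 4.1 gives the required algebra, and $\mathrm{id}(B)^\theta>\mathrm{id}(B)$ by König's theorem.

To obtain arbitrarily large examples, start from the constructible universe and iterate this forcing, with Easton support, along a rapidly increasing proper class of cardinals $\chi$. Take each $\chi$ to be a double successor, large enough that two things hold after the preceding stages. First, GCH holds from the predecessor of $\chi$ on. Second, $\chi>2^{|B|}$ for all algebras $B$ already constructed.

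The iteration from $\chi$ on is $\chi$-closed. So it adds no ideals to these algebras, and it preserves the relevant cardinals, powers and cofinalities. Every set in the final model lies in a set-generic extension of the constructible universe. Hence $0^\#$ does not exist there, and SCH holds by Jensen's covering theorem [J, Ch. 18]. $\square$

Since $|B|>2^\theta$ means $\theta<\theta_1(B)$, this proves 0.3(3). The Stone spaces give the corresponding compact examples.
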